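\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\begin{center}
\textbf{STABILITY OF EXTREMELY SHORT PULSES OF ARBITRARY AMPLITUDE:\\
THE TOTAL MAXWELL-DUFFING MODEL}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\bigskip

\begin{center}
\textbf{ABSTRACT}
\end{center}

The bidirectional Maxwell equations coupled to Duffing oscillators have a
one parameter family of exact solitary pulses on a zero background. We prove
that all these pulses are spectrally stable, for every amplitude and every
strength of the coupling to the medium. The linearized problem has no
non-zero eigenvalue, either unstable or embedded in the continuous spectrum.
Spectral stability follows also for the bright and dark pulses on a weak
constant background, and for all zero background pulses of the
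unidirectional model. Finally, we show that the total Maxwell-Duffing
equations have no two-soliton solution of Hirota's type.

\section{Introduction}

A medium of oscillators with a cubic anharmonicity can carry unipolar
electromagnetic spikes with no carrier wave \cite{ME,KS}. They are called
\emph{extremely short pulses} (ESP). Maimistov and Caputo \cite{MC} studied
them within the total Maxwell-Duffing (TMD) equations, which retain both
directions of propagation. They gave the steady state pulses on zero and
non-zero backgrounds and a bilinear form of the equations. They did not
address stability, and their search for a two-soliton solution was
unsuccessful.

The later evidence for stability is mainly numerical. In simulations of the
unidirectional (reduced) model, the pulses survive perturbations and
collisions \cite{KMC}. Similar behavior was found in a medium with an
additional magnetic resonance \cite{FGMR}. Ref.~\cite{FGMR} also states that
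its linearized operator is skew-Hermitian in a suitable norm, and refers for
details to a thesis which we have not consulted. For the TMD equations no
such norm can exist, because a change of the pulse velocity is a
perturbation that grows linearly in time. We know of no proof of stability
for these pulses.

The usual variational argument does not apply. The pulse is faster than the
phase velocities of the lower dispersion branch and slower than those of the
upper one, so the energy-momentum functional has infinitely many directions
of each sign. In a model of water waves with the same difficulty, spectral
stability was proved for waves of small energy \cite{MPQ}.

The objective of this work is to prove spectral stability without any small
parameter. We use the Evans function and exponential weights as Pego and
Weinstein did \cite{PW1,PW2}. The main task is to exclude zeros of this
function on the imaginary axis. At low frequencies we adapt a virial
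identity which Martel \cite{Ma} used for the generalized Korteweg-de Vries
equation. At high frequencies we compare the radiated fluxes with the
singularity of the perturbation at the complex poles of the pulse.

Section 2 presents the model and the result. The Evans function is defined in
section 3 and studied on the imaginary axis in section 4. The proof is
completed in section 5. Section 6 treats the other pulses and the
two-soliton problem, and section 7 is the conclusion.

\section{Constitutive model and its linearization}

In the dimensionless variables of \cite{MC} the TMD equations are
\begin{equation}
e_{,\zeta\zeta}-e_{,\tau\tau}=\gamma q_{,\tau\tau},\qquad
q_{,\tau\tau}+q+2\mu q^{3}=\gamma e, \label{tmd}
\end{equation}
where $e$ is the electric field, $q$ is the displacement of the oscillators
and $\gamma,\mu>0$. For every $\Omega>0$ they have the solution
\begin{equation}
q_{st}=\pm\frac{\Omega}{\sqrt\mu}\sech T,\qquad
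e_{st}=\frac{1+\Omega^2}{\gamma}\,q_{st},\qquad
v^2=\frac{1+\Omega^2}{1+\gamma^2+\Omega^2}, \label{pulse}
\end{equation}
with $T=\Omega(\tau-\zeta/v)$. We take $0<v<1$ and write $s=\sech T$,
$t=\tanh T$. A prime or $\partial$ denotes $d/dT$.

Small perturbations $Y=(e,b,q,p)$, where $b$ is the magnetic field, obey
\begin{equation}
e_{,\tau}=b_{,\zeta}-\gamma p,\quad b_{,\tau}=e_{,\zeta},\quad
q_{,\tau}=p,\quad p_{,\tau}=\gamma e-(1+6\Omega^2s^2)q. \label{lin}
\end{equation}
In the variables $(T,\tau)$ this system reads
$Y_{,\tau}=\Omega\mathcal AY$, where $\mathcal A$ acts in
$L^2(\mathbb R)^4$ with domain $H^1(\mathbb R)^4$. Our main result is the
following.

\medskip\noindent
\emph{For all $\gamma,\mu,\Omega>0$ the spectrum of $\mathcal A$ is the
imaginary axis, and its only eigenvalue is zero.}
\medskip

The eigenvalue zero is due to translations. Without the term in $s^2$ the
operator is skew-adjoint, with spectrum $i\mathbb R$. That term is relatively
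compact, so it can add only eigenvalues $\lambda$. By reality and by the
symmetry $(\zeta,\tau,p)\to(-\zeta,-\tau,-p)$, they occur together with
$\bar\lambda$ and $-\lambda$. The $\tau$-derivative of the energy
$\int(|Y|^2+6\Omega^2s^2|q|^2)\,dT$ equals
$6\Omega^3\int(s^2)'|q|^2dT$. Hence every eigenvalue satisfies
\begin{equation}
\re\lambda\le3\Omega^2. \label{en}
\end{equation}

Let us introduce
\[
\varepsilon=\Omega^{-1},\quad \beta=1+\varepsilon^2,\quad
\sigma_{1,2}=\frac{\lambda}{1\mp v},\quad P(z)=(z-\sigma_1)(z-\sigma_2).
\]
The substitution
$(q,\gamma\Omega^{-2}e)=e^{\lambda(\Omega\tau-T)}(f(T),\mathcal E(T))$ gives
\[
f''+(\varepsilon^2+6s^2)f=\mathcal E,\qquad P(\partial)\mathcal E=\beta f''.
\]
For $\lambda\ne0$ the polynomials $P$ and $z^2$ are coprime. So there is a
linear combination $a$ of $f$, $\mathcal E$ and their derivatives such that
$f=P(\partial)a$ and $\mathcal E=\beta a''$. We arrive at a fourth order
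equation for $a$:
\begin{equation}
f''+(\varepsilon^2+6s^2)f=\beta a'',\qquad f=P(\partial)a. \label{ode}
\end{equation}
In symbolic form it is
\begin{equation}
R(\partial)f+6s^2f=0,\qquad
R(z)=z^2+\varepsilon^2-\frac{\beta z^2}{P(z)}. \label{R}
\end{equation}

\section{Evans function and radiation modes}

The function $R$ has four zeros $z_1,\dots,z_4$. If $\re\lambda>0$, none lies
on the line $\re z=\re\lambda$, since a linear wave with a real wave number
has a real frequency. For large $\lambda$ they are close to
$\pm i\varepsilon$, $\sigma_2$ and $\sigma_1$. Thus exactly one zero, $z_4$,
lies to the right of this line. We extend it by continuity to
$\re\lambda=0$.

The Jost solution and the Evans function are defined by
\begin{gather}
f(T)=e^{z_4T}-6\int_{-\infty}^T\mathcal K(T-T')\,(s^2f)(T')\,dT',\qquad
\mathcal K(T)=\frac1{2\pi i}\oint\frac{e^{zT}dz}{R(z)}, \label{jost}\\
D(\lambda)=R'(z_4)-6\int_{-\infty}^{\infty}e^{-z_4T}s^2f\,dT, \label{D}
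\end{gather}
where the contour surrounds all the zeros. Since $z_4$ has the largest real
part, $|e^{-z_4T}\mathcal K(T)|\le C(1+T)^3$ for $T\ge0$, locally uniformly
in the parameters. Therefore $D$ is analytic for $\re\lambda>0$, and it is
jointly continuous in $\lambda$ and the parameters for $\re\lambda\ge0$.

If $z_4$ is simple, $D/R'(z_4)$ is the coefficient of $e^{z_4T}$ in $f$ at
$T\to+\infty$. If it is double, $D$ is proportional to the coefficient of
$Te^{z_4T}$. Every eigenvalue $\lambda\ne0$ with $\re\lambda\ge0$ is thus a
zero of $D$, and for $\re\lambda>0$ the converse holds.

Now let $\lambda=i\nu$ with $\nu>0$. Then $\sigma_j=i\kappa_j$, where
\[
\kappa_{1,2}=\kappa\pm\delta,\qquad \kappa=\nu/(1-v^2),\qquad \delta=v\kappa .
\]
The plane waves $e^{ikT}$ correspond to the real zeros of
\[
S(k)=-R(ik)=k^2-\varepsilon^2+\frac{\beta k^2}{(k-\kappa_1)(k-\kappa_2)} .
\]
This function decreases for $k<0$, increases on $(0,\kappa_2)$ and is
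positive for $k>\kappa_1$. It has simple zeros $k_1\in(-\varepsilon,0)$ and
$k_2\in(0,\kappa_2)$.

The other two zeros are either complex conjugate, and then $\re z_4>0$, or
real with $\kappa_2<k_3\le k_4<\kappa_1$ and $S'(k_3)\ge0\ge S'(k_4)$. The
real case requires $\delta^2>\beta$. Since $S$ increases with $\nu$ at fixed
$k/\nu$, it occurs on a half-line $\nu\ge\nu_*$, and $k_3=k_4$ only at the
threshold $\nu_*$. The limit of large $\nu$ shows that $z_4=ik_4$ on this
half-line.

The sum of the four zeros is $2\kappa$. Also $k_1+k_2<0$, because
$S(-k_2)<S(k_2)$. In both cases it follows that
\begin{equation}
\rho\equiv\im z_4>\kappa . \label{rho}
\end{equation}

Put $w_1=a'-i\kappa_2a$, $w_2=a'-i\kappa_1a$, $U=1-6s^2$ and
$c_j=\beta\kappa_j^2/2\delta$. Then (\ref{ode}) becomes
\begin{equation}
f''=Uf+ic_1w_1-ic_2w_2,\qquad w_j'=f+i\kappa_jw_j . \label{sys}
\end{equation}
Wherever $U$ is real, this system conserves the flux
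\begin{equation}
F=2\im\bar ff'-c_1|w_1|^2+c_2|w_2|^2 . \label{F}
\end{equation}
The associated Hermitian form $F[\cdot,\cdot]$ on the solutions is
non-degenerate. A plane wave $f=Ae^{ik_jT}$ carries the flux
$S'(k_j)|A|^2$, and different plane waves are orthogonal.

Suppose that $D(i\nu)=0$. Then the Jost solution is bounded, and at
$+\infty$ it approaches a sum of plane waves $A_je^{ik_jT}$ with $j\le3$.
Set $A_4=1$ and $I_j=|S'(k_j)||A_j|^2$, with $I_3=I_4=0$ in the complex
case. Conservation of the flux gives
\begin{equation}
I_1=I_2+I_3+I_4 . \label{bal}
\end{equation}
This balance does not force the $I_j$ to vanish, so further arguments are
needed.

\section{Absence of neutral modes}

We show that $D(i\nu)\ne0$ for all $\nu>0$, $\beta>1$ and $0<v<1$. Negative
$\nu$ follow by conjugation. We assume $D(i\nu)=0$ and reach a contradiction
in three regions, which together cover all parameters.

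\subsection{Low frequencies: $\kappa^2\le\beta$, $\kappa_1\kappa_2\le4$}

Here $\delta^2<\beta$, so the Jost solution $a$ decays at $-\infty$. We first
find a two-dimensional space of bounded solutions on which $F$ vanishes. If
$a(T)$ and the solution $\overline{a(-T)}$ are independent, they span such a
space.

Otherwise $a$ decays at both ends. Its $F$-orthogonal complement then
contains the solutions bounded at $-\infty$ and those bounded at $+\infty$.
All three spaces have dimension three, so they coincide. We add to $a$ a
solution which at $-\infty$ approaches a non-zero sum of the two plane waves
with zero total flux.

In either case we can choose a non-zero bounded solution with
\[
F=0,\qquad a(0)=0,
\]
and in this subsection we work with that solution. For $w=w_1$ the system
(\ref{sys}) gives
\begin{equation}
w'''-i\kappa_1w''-U(w'-i\kappa_1w)=2i\beta\kappa w-\beta\kappa_2^2a . \label{w}
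\end{equation}
Let $N=|w|^2$, $E=|w'|^2$ and $J=\im\bar ww'$, and multiply (\ref{w}) by
$\bar w$. The real part is
\[
H'=-12s^2tN,\qquad H=N''-UN-3E+2\kappa_1J+\beta\kappa_2^2|a|^2 .
\]
On a plane wave $H=F/(\kappa_1-k_j)$. At each end the two waves carry
opposite fluxes, that of $k_2$ is non-negative, and $k_1<k_2<\kappa_1$. Hence
$H(\pm\infty)\ge0$, and
\begin{equation}
\int(tH)'\,dT=\int s^2(H-12t^2N)\,dT\ge0 . \label{vir}
\end{equation}
The weight $t$ is the one used in \cite{Ma}.

The imaginary part contains $\im\bar w'w''$. The condition $F=0$ expresses
this quantity as
\[
\im\bar w'w''=\beta\kappa N+\beta\kappa_2^2(\im\bar aw-\delta|a|^2)
+2\kappa_1E-\tfrac12\kappa_1N''-\kappa_1^2J ,
\]
and we obtain
\begin{equation}
J''-UJ+\kappa_1^2J=\kappa_1(E-UN)+3\beta\kappa N
+\beta\kappa_2^2(2\im\bar aw-\delta|a|^2). \label{J}
\end{equation}

Put $u=sw$, normalize it by $\int|u|^2dT=1$, and define
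\begin{gather*}
\mathsf e=\int|u'|^2dT,\qquad \mathsf k=\im\int\bar uu'dT,\qquad
\mathsf s=\int s^2|u|^2dT,\\
\mathsf n=\int s^2|a|^2dT,\qquad \mathsf j=\im\int s^2\bar aw\,dT .
\end{gather*}
We have $(s^2)''-Us^2=3s^2$ and $\int s^2E\,dT=\mathsf e+1-2\mathsf s$. So
(\ref{vir}), and the integral of (\ref{J}) with the weight $s^2$, become
\begin{gather}
3\mathsf e+12-18\mathsf s-2\kappa_1\mathsf k-\beta\kappa_2^2\mathsf n\le0,
\label{m1}\\
\kappa_1(\mathsf e+4\mathsf s)-(3+\kappa_1^2)\mathsf k
+\beta\left[3\kappa+\kappa_2^2(2\mathsf j-\delta\mathsf n)\right]=0.
\label{m2}
\end{gather}

These numbers also satisfy
\begin{equation}
\mathsf e-\mathsf k^2\ge\max(0,\,6\mathsf s-4),\qquad
\mathsf j^2\le\mathsf n(1-\mathsf n). \label{m3}
\end{equation}
The first inequality follows by expanding $\int|u'-i\mathsf ku|^2dT$ and
$\int|u'-i\mathsf ku+2tu|^2dT$. For the second one we use
\[
\int s^2(|\psi'|^2-|\psi|^2)\,dT=\int s^2|\psi'-\psi\coth T|^2dT\ge0,
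\qquad\psi(0)=0 .
\]
With $\psi=e^{-i(\kappa_2+y)T}a$ it gives
$1-2y\mathsf j+y^2\mathsf n\ge\mathsf n$ for all real $y$, as required.

Now add $\kappa_1$ times (\ref{m2}) to (\ref{m1}). With
$r=\kappa_2/\kappa_1\in(0,1)$ the result is
$Q_1+\beta\kappa_1^2Q_2\le0$, where
\begin{align*}
Q_1&=(3+\kappa_1^2)\mathsf e-\kappa_1(5+\kappa_1^2)\mathsf k+12
+(4\kappa_1^2-18)\mathsf s,\\
Q_2&=\tfrac32(1+r)+2r\kappa_2\mathsf j
-\left[\tfrac12(1-r)\kappa_2^2+r^2\right]\mathsf n .
\end{align*}
By the first inequality (\ref{m3}), after minimizing over $\mathsf k$ and
$\mathsf s\ge0$,
\begin{align*}
Q_1&\ge\min\left(12,\tfrac83\kappa_1^2\right)
-\frac{\kappa_1^2(5+\kappa_1^2)^2}{4(3+\kappa_1^2)}
\ge\min\left(12,\tfrac83\kappa_1^2\right)-\tfrac{25}{12}\kappa_1^2
-\tfrac14\kappa_1^4\\
&\ge-\tfrac{11}{32}\kappa_1^4
\ge-\frac{11\,\beta\kappa_1^2}{8(1+r)^2}
\ge-\beta\kappa_1^2\left(\tfrac{11}8-\tfrac{33}{32}r\right).
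\end{align*}
Here we used that $12-\frac{25}{12}x+\frac3{32}x^2$ has no real zero, that
$\kappa_1=2\kappa/(1+r)$ with $\kappa^2\le\beta$, and that $(1+r)^{-2}$ is
convex. Next, $\kappa_2^2\le4r$. The second inequality (\ref{m3}) then gives
\[
Q_2\ge\tfrac32+\tfrac12r+\tfrac12r^2-r\sqrt{1+3r+\tfrac14r^2}
\ge\tfrac32-\tfrac{17}{16}r ,
\]
where the last step uses $\sqrt x\le1+x/4$. Therefore
$Q_1+\beta\kappa_1^2Q_2\ge\beta\kappa_1^2(4-r)/32>0$, a contradiction.

\subsection{Intermediate frequencies: $\kappa^2\le\beta$,
$\kappa_1\kappa_2\ge4$}

We claim that in this region
\begin{equation}
|R(z)+3|>3\qquad\text{for } z=1+ik,\ k\in\mathbb R . \label{circ}
\end{equation}
Suppose instead that $R(z)+V=0$ for a complex number $V$ with $|V-3|\le3$.

If $|z|^2\le\kappa_1\kappa_2$, then
$\re(P/z)=1-\kappa_1\kappa_2/|z|^2\le0$, so $\re(R/z)\ge1$. But
$\re(V/z)\ge3/|z|^2-3/|z|\ge-3/4$. Thus $k^2>\kappa_1\kappa_2-1\ge3$.

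If $k<-\sqrt3$, both factors $z/(z-i\kappa_j)$ have arguments in
$(0,\pi/2)$. Then $\im R<2k<-3$, which is also impossible.

It remains to consider $k>\sqrt{\kappa_1\kappa_2-1}$. Put $y=k-\kappa$ and
$\delta_1=\sqrt{1+\delta^2}$. Then $y>-\delta_1$,
$P=\delta_1^2-y^2+2iy$, and the equation $R+V=0$ reads
\begin{equation}
(k^2-2ik-V)P=\beta(P-z^2)=2\beta\kappa\,(k-\nu/2-i). \label{circ2}
\end{equation}
If $y>\delta_1$, then $k>3$, $k>\nu$ and
\[
\re\left[(k^2-2ik-V)(k-\nu/2+i)\right]\ge(k^2-6)(k-\nu/2)+2k-3>0 .
\]
So (\ref{circ2}) gives $\re P>0$, contrary to $y>\delta_1$.

If $|y|\le\delta_1$, then $\re P\ge0$, and therefore
\[
|P-z^2|^2\ge(k^2-1)^2+4\kappa^2,\qquad |P|\le\delta_1^2+1\le\kappa^2-2 .
\]
By the Cauchy-Schwarz inequality,
\[
|k^2-2ik-V|\le\sqrt{(k^2-1)^2+8}+3\le|P-z^2|\sqrt{1+\frac9{4(\kappa^2-2)}} .
\]
Now (\ref{circ2}) gives
$\beta^2\le(\kappa^2-2)^2+\frac94(\kappa^2-2)<\kappa^4$, contrary to
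$\kappa^2\le\beta$. This proves (\ref{circ}).

In particular no zero of $R$ crosses the line $\re z=1$ when $\beta$
increases at fixed $\kappa_j$. As $z_4\sim(2i\beta\kappa)^{1/3}$ for
$\beta\to\infty$, we have $\re z_4>1$ in the whole region. For the bounded
Jost solution $f$, the function $\psi=e^{-T}f$ then lies in $H^2$ and
satisfies
\[
[R(1+\partial)+3]\psi=(3-6s^2)\psi .
\]
Since $|3-6s^2|\le3$, Plancherel's theorem contradicts (\ref{circ}).

\subsection{High frequencies: $\kappa^2\ge\beta$}

In this region $f$ is again the Jost solution. We derive two more relations
for the fluxes $I_j$, and show that they are incompatible with a recurrence
for the Laplace transform of $s^2f$. Put
\[
\xi=\tfrac\pi2(\rho-k_1),\qquad \xi_j=\tfrac\pi2(k_j-k_1).
\]
By (\ref{rho}), $\xi>\pi/2$. Sums over $j$ include only real $k_j$.

\paragraph{Flux near the poles of the pulse.}
For $\re T<0$ the function $e^{-z_4T}f$ is a power series in $e^{2T}$. Hence
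\[
f(x\pm i\pi/2)=e^{\pm i\pi z_4/2}\phi(x),\qquad x<0,
\]
with the same $\phi$ for both signs. It solves (\ref{sys}) with the real
coefficient $U=1+6/\sinh^2x$, and its flux is $-I_4$.

The point $x=0$ is a regular singular point of (\ref{ode}), with exponents
$0,0,1,5$ for $a$. Near this point every solution is a polynomial in
$L=\ln(-x)$ with meromorphic coefficients, and
$\mathcal N=\partial/\partial L$ maps solutions to solutions. From
(\ref{sys}) one finds, with some constant $c$,
\[
\phi=cx^{-2}+O(1),\qquad w_j=-cx^{-1}-i\kappa_jcL+\mathrm{const}+o(1).
\]
Evaluating (\ref{F}) at $x\to0$ we get
\[
F[\mathcal N\phi,\mathcal N\phi]=-(c_1\kappa_1^2-c_2\kappa_2^2)|c|^2
=-4\beta\kappa^3(1+v^2)|c|^2,
\]
and $F[\mathcal N^l\phi,\mathcal N^l\phi]=0$ for $l\ge2$.

The form $F$ of two solutions is a polynomial in $L$ which is constant for
$L=\ln(-x)$. So it is constant for independent real $x$ and $L$, and
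$\mathcal N$ is skew with respect to $F$.

We now continue $\phi$ to $x>0$ along the two lines $\im T=\pm\pi/2$,
passing the poles inside the strip between them. This replaces $L$ by
$\ln x\pm i\pi$, that is, $\phi$ by $e^{\pm i\pi\mathcal N}\phi$. The sum of
the two fluxes is
\[
2F[\cos(2\pi\mathcal N)\phi,\phi]
=-2I_4+4\pi^2F[\mathcal N\phi,\mathcal N\phi].
\]
At $x\to+\infty$ the same sum equals
$2\sum_{j\le3}S'(k_j)|A_j|^2\cosh\pi(\rho-k_j)$. With (\ref{bal}) this yields
\begin{equation}
\sum_{j\ge2}I_j\left[\cosh2\xi-\cosh2(\xi-\xi_j)\right]
=8\pi^2\beta\kappa^3(1+v^2)|c|^2 . \label{id1}
\end{equation}

\paragraph{The Laplace transform.}
Let
\[
G(z)=\int_{-\infty}^{\infty}e^{-zT}s^2f\,dT,\qquad|\re z|<2 .
\]
At $T\to\pm\infty$ the solution has convergent expansions in exponentials,
with polynomial coefficients. Splitting the integrals at $T=0$ therefore
defines $G$, and the transforms $\hat f$ and $\hat a$, as meromorphic
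functions in the plane. The boundary terms at $T=0$ cancel, so
$R\hat f=-6G$. Since $f=\cosh^2T\cdot s^2f$, we obtain
\begin{equation}
G(z+2)+G(z-2)+\left(2+\frac{24}{R(z)}\right)G(z)=0 . \label{rec}
\end{equation}

The function $G^\#(z)=\overline{G(-\bar z)}$ obeys the same recurrence. Hence
\[
W(z)=G(z+2)G^\#(z)-G(z)G^\#(z+2)
\]
has period 2. It tends to zero as $\im z\to\pm\infty$. In the strip
$|\re z|\le1$ its poles can only be the points $ik_j$ with real $k_j$.

For $j\le3$ the function $G^\#(z+2)$ has the residue $-4\bar A_j$ at $ik_j$,
and $G(ik_j)=-iS'(k_j)A_j/6$. The function $G(z+2)$ has the residue $-4$ at
$ik_4$, and $G(ik_4)=iS'(k_4)/6$. Thus the residues of $W$ are $2iI_1/3$ for
$j=1$ and $-2iI_j/3$ for $j\ge2$. This remains true at the threshold, where
$G(ik_4)=0$.

By Liouville's theorem, $W$ is the sum of these residues multiplied by
$\frac\pi2\cot\frac\pi2(z-ik_j)$. At $z=-1+i\theta$ with real $\theta$ we find
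\begin{multline}
|G(1+i\theta)|^2-|G(-1+i\theta)|^2\\
=\frac\pi3\sum_{j\ge2}I_j\left[\tanh\frac{\pi(k_j-\theta)}2
-\tanh\frac{\pi(k_1-\theta)}2\right]. \label{id2}
\end{multline}
This identity was suggested by Kato's finite rank commutator of two
hyperbolic tangents \cite{Ka}.

The constant $c$ governs the growth of $G$. Continuation through $\re T<0$
gives $f(T+i\pi)=e^{i\pi z_4}f(T)$. By Cauchy's theorem,
$(1-e^{i\pi(z_4-z)})G(z)$ is then the integral of $e^{-zT}s^2f$ along the
loop with vertices $+\infty+i\pi$, $-1+i\pi$, $-1$, $+\infty$. The only
singular point inside the loop is $i\pi/2$, where
$s^2f\sim-ce^{i\pi z_4/2}(T-i\pi/2)^{-4}$. Watson's lemma for loop integrals
gives, for $\re z\to+\infty$ at fixed $\im z\ne\rho$,
\begin{equation}
G(z)=\frac{\pi\,[c+o(1)]\,z^3}{6\sin\frac\pi2(z-z_4)} . \label{asy}
\end{equation}

For $x=-1,1,3,\dots$ define
\[
r_x=|G(x+ik_1)|,\qquad \ell=\limsup_{x\to\infty}r_x/x^3 .
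\]
The $r_x$ are finite, since the poles of $G$ in $\re z>-2$ lie on the line
$\im z=\rho$. By (\ref{asy}), $\ell\le\pi|c|/(6\sinh\xi)$. The bracket in
(\ref{id1}) equals
\[
\tanh\xi_j\,[\sinh2\xi+\sinh2(\xi-\xi_j)]\le2\sinh2\xi\,\tanh\xi_j .
\]
Combining (\ref{id1}) with (\ref{id2}) at $\theta=k_1$, we obtain
\begin{equation}
r_1^2-r_{-1}^2\ge24\pi\beta\kappa^3\ell^2\tanh\xi\ge69\,\beta^{5/2}\ell^2 .
\label{low}
\end{equation}

\paragraph{The opposite inequality.}
We first estimate $R$ on the line $\im z=k_1$. Let $K=-k_1$ and
$B_j=\kappa_j+K$. Subtracting $R(ik_1)=0$ from the partial fraction
expansion of $R$, we get for $x>0$
\[
R(x-iK)=x\left[x(1-d)-i(2K+g)\right],
\]
where
\[
g=\frac{c_1}{x^2+B_1^2}-\frac{c_2}{x^2+B_2^2},\qquad
d=\frac g{B_1}-\frac{\beta\kappa_2^2}{B_1B_2(x^2+B_2^2)} .
\]
With $h=\kappa(x^2+K^2)+K\kappa_1\kappa_2$ one has
\[
g=\frac{2\beta h}{(x^2+K^2-\kappa_1\kappa_2)^2+4(\kappa+K)h} .
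\]
Put $X=K/\sqrt\beta$, $y=\sqrt\beta/(\kappa+K)$ and $m=Xy$. Then
$X^2\le1-1/\beta$ and $m\le\min(y,1-y)$. The formulas above give
\[
0\le g\le\tfrac12y\sqrt\beta,\qquad d\le\tfrac12y^2\le\tfrac12,\qquad
-x^2d\le\beta(1-m)^2 .
\]
Consequently $\re R^{-1}>0$, and
\begin{align}
\frac1{\re R^{-1}}-x^2+1&=1-x^2d+\frac{(2K+g)^2}{1-d}\nonumber\\
&\le\beta\left[2+3X^2+\left(m^2+\frac{y^2}4\right)
+\frac{(2m+y^2/2)^2}{2-y^2}\right]\nonumber\\
&\le\beta\left[5+\frac5{16}+\frac{81}{112}\right]<M^2,\qquad
M=\tfrac52\sqrt\beta . \label{M}
\end{align}
The last two terms of the second line are both largest at $m=y=1/2$.

Let $\varphi_x=x(x^2-1+M^2)$. It satisfies
$\varphi_{x+2}+\varphi_{x-2}=2\varphi_x+24x$. On the other hand,
(\ref{rec}) and (\ref{M}) give
\[
r_{x+2}+r_{x-2}\ge(2+24x/\varphi_x)\,r_x,\qquad x=1,3,\dots
\]
So $r_x\varphi_{x-2}-r_{x-2}\varphi_x$ does not decrease with $x$. Its value
at $x=1$ is $-M^2(r_1+r_{-1})$. Summing the resulting lower bounds on the
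increments of $r_x/\varphi_x$, we find
\begin{equation}
M^2\ell\ge\tfrac12(r_1-r_{-1})+\Sigma\,(r_1+r_{-1}), \label{grow}
\end{equation}
where
\[
\Sigma=\sum_{n=2,4,\dots}\frac1{n^2-1}
\left[1-\frac{M^4}{(n^2+M^2)^2-4n^2}\right].
\]

Each term of $\Sigma$ is at least $(n^2+2M^2)/(n^2+M^2)^2$. Indeed, this is
equivalent to
\[
(n^2+M^2)^2(2M^2+n^2-4)\ge4(n^2-1)M^4,
\]
which follows from $(n^2+M^2)^2\ge4n^2M^2$. As a function of $n$, this lower
bound has a positive Fourier transform and the integral $3\pi/2M$. Poisson
summation therefore gives
\[
2\Sigma\ge\frac{3\pi}{4M}-\frac2{M^2}
\ge\frac1M\left(\frac{3\pi}4-\frac45\right).
\]
Both terms on the right of (\ref{grow}) are non-negative by (\ref{low}).
Thus $M^4\ell^2\ge2\Sigma\,(r_1^2-r_{-1}^2)$, and
\begin{equation}
r_1^2-r_{-1}^2\le\frac{(5/2)^5}{3\pi/4-4/5}\,\beta^{5/2}\ell^2
\le63\,\beta^{5/2}\ell^2 . \label{up}
\end{equation}

Inequalities (\ref{low}) and (\ref{up}) force $\ell=0$ and $r_1=r_{-1}$.
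Then all $I_j$ vanish by (\ref{id2}), and $c=0$ by (\ref{id1}).

To finish, we repeat the argument on a line $\im z=\theta$ with $\theta$
close to $k_1$. The strict bound (\ref{M}) persists, because its left side is
continuous in $\theta$ and $x\in[1,\infty]$, with the value $3\theta^2$ at
$x=\infty$. On this line $r_1=r_{-1}$ by (\ref{id2}), and $\ell=0$ by
(\ref{asy}). Now (\ref{grow}) gives $G(1+i\theta)=0$ on an interval of
$\theta$. Hence $G\equiv0$ and $f\equiv0$, a contradiction.

\section{Stability of the steady state solutions}

We fix $v$ and let $\beta$ increase from its given value $\beta_0>1$ to
infinity. Each finite $\beta$ corresponds to a pulse (\ref{pulse}) with
suitable $\gamma$ and $\Omega$. As the spectral parameter we take
\[
\Lambda=\frac{2\beta\lambda}{1-v^2},\qquad\text{so that}\qquad
\sigma_{1,2}=\frac{(1\pm v)\Lambda}{2\beta},\qquad
R=z^2-1-\Lambda\,\frac{z-\lambda/2}{P(z)} .
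\]
The function $D$ is continuous for $\re\Lambda\ge0$ and
$\beta_0\le\beta\le\infty$.

At $\beta=\infty$ we have $R=z^2-1-\Lambda/z$. This is the linearized
modified Korteweg-de Vries equation, whose Evans function is known
\cite{PW1,PW2}. With $z=z_4$, substitution verifies that
\[
f=e^{zT}\,\frac{z^2+1-2zt-2s^2}{(z+1)^2},\qquad
D=R'(z)\left(\frac{z-1}{z+1}\right)^2 .
\]
This vanishes only at $\Lambda=0$. By section 4, no zero crosses the
imaginary axis at $\Lambda\ne0$ as $\beta$ varies. It remains to exclude
zeros entering through the origin or from infinity.

\paragraph{Small $\Lambda$.}
Here $z_4$ is close to 1 and the other zeros of $R$ are close to $0$ or
$-1$. A zero of $D$ therefore gives a solution of (\ref{R}) in $e^{T/2}H^2$.
In this space the equation has the analytic expansion
\[
\left[\mathcal L+\Lambda\partial^{-1}+\chi\Lambda^2\partial^{-2}
+O(\Lambda^3)\right]f=0,\qquad
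\mathcal L=-\partial^2+U,\qquad \chi=\frac{3+v^2}{4\beta},
\]
where $\partial^{-1}=\int_{-\infty}^T$. The operator $\mathcal L$ is Fredholm
of index zero, and $s'$ spans its kernel and the kernel of its adjoint.

Since $\mathcal L(Ts)'=-2s$, the Lyapunov-Schmidt reduction gives
$f=s'+\frac12\Lambda(Ts)'+O(\Lambda^2)$. The solvability condition is
\begin{equation}
0=\Lambda\int s's\,dT
+\Lambda^2\int s'\left(\tfrac12Ts+\chi\,\partial^{-1}s\right)dT+O(\Lambda^3)
=-\left(\tfrac12+2\chi\right)\Lambda^2+O(\Lambda^3). \label{LS}
\end{equation}
So there is no zero in a punctured neighborhood of the origin, uniformly in
$\beta$.

\paragraph{Large $\Lambda$.}
Suppose that there is a sequence of zeros with $\re\Lambda>0$,
$|\Lambda|\to\infty$ and $\beta\ge\beta_0$. We may assume that
$\hat\lambda=\lambda/\sqrt\beta$ has a finite or infinite limit. If all
$1/R'(z_j)$ remain bounded, then $e^{-z_4T}\mathcal K$ is bounded, and
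(\ref{jost}), (\ref{D}) give
\begin{equation}
D=R'(z_4)+O(1). \label{big}
\end{equation}
This is a contradiction whenever also $R'(z_4)\to\infty$. Both conditions
hold in the first three of the following cases.

(i) $\hat\lambda\to0$. Three zeros of $R$ are asymptotic to the cube roots
of $\Lambda$, with $R'\sim3z$. The fourth is asymptotic to $\lambda/2$, with
$R'\sim-4\Lambda/\lambda^2\to\infty$.

(ii) $\hat\lambda\to\infty$. Two zeros are asymptotic to $\pm i\varepsilon$,
with $R'\sim\pm2i\varepsilon$. The other two, including $z_4$, are
asymptotic to $\sigma_{1,2}$, with $|R'|$ of order
$\sqrt\beta\,|\hat\lambda|^3$.

In the remaining cases $\hat\lambda$ has a finite non-zero limit. Then
$\beta\to\infty$, and $\re\lambda\to0$ by (\ref{en}). The function
$\beta^{-1}R(\sqrt\beta z)$ tends to a function of the form (\ref{R}) with
$\varepsilon^2$ and $\beta$ replaced by 1 and with imaginary $\lambda$. Its
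zeros are arranged as in section 3.

(iii) These limiting zeros are simple. Then all $|R'(z_j)|$ are of order
$\sqrt\beta$.

(iv) The limit is the threshold, where $k_3=k_4$ and $S''(k_4)<0$. Write
$z_{3,4}=z_0\mp\eta$ with $\re\eta>0$, and
\[
\frac1{R(z)}=\sum_{j=1,2}\frac{b_j}{z-z_j}
+\frac{b_0+b_3(z-z_0)}{\eta^2-(z-z_0)^2} .
\]
By scaling, $b_1,b_2,b_3\to0$ and $b_0\to b_*>0$. The simple zeros $z_{1,2}$
are imaginary for imaginary $\lambda$, so
$\re z_{1,2}=O(\re\lambda)\to0$. The sum of the zeros then gives
$\re z_0\to0$.

Let $f$ be the Jost solution and $\psi=se^{-z_0T}f\in L^2$. Inverting
$R(\partial)$ on the line $\re z=\re\lambda$, we obtain
\begin{equation}
\left\|\left[1+6b_*s(\eta^2-\partial^2)^{-1}s\right]\psi\right\|
=o(\|\psi\|). \label{thr}
\end{equation}
The inverse of the operator in brackets is
\[
1-6b_*s(\eta^2-\partial^2+6b_*s^2)^{-1}s .
\]
The potential $6b_*s^2$ is repulsive, so it has no bound state and no bounded
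solution at zero energy. The Wronskian of its Jost solutions is therefore
continuous and non-zero for $\re\eta\ge0$, and it behaves as $2\eta$ at
infinity. Hence the kernel of the resolvent is bounded by
$C(1+|T|)(1+|T'|)$, uniformly in $\eta$. The inverse operator is thus
uniformly bounded, which contradicts (\ref{thr}).

\medskip

We have shown that for $\beta_0\le\beta\le\infty$ the zeros of $D$ in
$\re\Lambda>0$ stay in one compact subset of this open half-plane. By the
argument principle their number does not depend on $\beta$, and at
$\beta=\infty$ it is zero. Therefore
\begin{equation}
D(\lambda)\ne0\qquad\text{for }\re\lambda\ge0,\ \lambda\ne0 . \label{main}
\end{equation}
This proves the result stated in section 2.

\section{Other pulses and the two-soliton problem}

\paragraph{Non-zero background.}
On the background $\gamma e_0=q_0+2\mu q_0^3$, the bright and dark pulses of
\cite{MC} can be written as
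\[
q=q_0+\frac{\Omega}{\sqrt\mu}\,\Phi(T),\qquad
\Phi=\frac1{2B\pm\sqrt{1+4B^2}\cosh T},\qquad B=\frac{\sqrt\mu\,q_0}{\Omega},
\]
with $\gamma^2v^2/(1-v^2)=1+6\mu q_0^2+\Omega^2$. Their linearization has the
form (\ref{R}) with $\varepsilon^2=(1+6\mu q_0^2)/\Omega^2$ and
$\beta=1+\varepsilon^2$, and with $12B\Phi+6\Phi^2$ in place of $6s^2$.

The function $D$ is continuous in $q_0$, and (\ref{big}) holds for large
$\lambda$ uniformly in small $q_0$. In (\ref{LS}) the kernel $s'$ is replaced
by $\Phi'$. The linear term $\int\Phi'\Phi\,dT$ still vanishes, and the
quadratic one stays non-zero. On the remaining compact set of $\lambda$,
(\ref{main}) persists by continuity. Thus, \emph{for any $\gamma,\mu,\Omega>0$,
both the bright and the dark pulse are spectrally stable if $|q_0|$ is small
enough.}

\paragraph{Unidirectional model.}
In the reduced model \cite{KMC} the first equation (\ref{tmd}) is replaced
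by $e_{,\zeta}+e_{,\tau}=-\frac12\gamma q_{,\tau}$. The pulses have the
profile (\ref{pulse}), with $1/v=1+\gamma^2/[2(1+\Omega^2)]$. The steps of
section 2 lead to (\ref{R}) with $\sigma_1=\lambda/(1-v)$ and $\sigma_2=0$.
The eigenvalues with $\re\lambda>0$ are again the zeros of (\ref{D}).

In the variable $\Lambda=\beta\sigma_1$, this Evans function is the locally
uniform limit of those of section 5 as their parameter $v$ tends to 1 at
fixed $\beta$. It is not identically zero, since (\ref{big}) holds for large
$\Lambda$. By Hurwitz's theorem it has no zero in $\re\Lambda>0$. Hence
\emph{all zero background pulses of the reduced model are spectrally stable.}

\paragraph{Two-soliton solutions.}
Take two pulses (\ref{pulse}) with $v_1\ne v_2$, and let
$X_j=\exp[\Omega_j(\tau-\zeta/v_j)]$. By a two-soliton solution of Hirota's
type we mean a solution of (\ref{tmd}) with the following properties. It is
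rational in $X_1,X_2$, and regular at $(X_1,X_2)=(0,0)$ and $(\infty,0)$. It
reduces to the first pulse for $X_2=0$ and to the second one for $X_1=0$.
The usual polynomial ansatz for the bilinear equations of \cite{MC} is of
this type.

The derivative of such a solution with respect to $X_2$ at $X_2=0$ gives a
solution of (\ref{ode}) for the first pulse. It has a real $\lambda\ne0$ and
$f=e^{zT}r(e^T)$, where $r$ is rational, finite at $0$ and $\infty$, and
$r(0)\ne0$.

The corresponding function $a$ is meromorphic. Its exponents $0,0,1,5$ at
the poles of $s$ are non-negative, so it is entire. By (\ref{ode}), both $f$
and $s^2f$ are entire. Then $r$ has no poles on the Riemann sphere and
vanishes at $i$. So $r\equiv0$, a contradiction.

Thus \emph{the TMD equations have no two-soliton solution of Hirota's type.}
This agrees with the failure of the Painlev\'e property reported in
\cite{KMC} for the reduced model.

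\section{Conclusion}

We have proved that every zero background ESP of the total Maxwell-Duffing
model is spectrally stable. Its Evans function has no zero in the closed
right half-plane except the origin. This excludes exponentially growing
modes, and also localized oscillations of the pulse. The result carries over
to the pulses on a weak background and to the unidirectional model. We have
also shown that the two-soliton solution sought in \cite{MC} does not exist.

Nonlinear stability is not proved here. A condition like (\ref{main}) is the
usual spectral hypothesis for it \cite{PW2,MPQ}. In the present model one
must in addition control the waves of the upper branch that travel with the
pulse. The case of a strong background also remains open, because section 4
uses the exact profile $\sech T$.

\end{document}
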